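\documentclass[leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ser}[1]{(\!(#1)\!)}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\st}{st}

\begin{document}

\title{The Intermediate Value Property in Ordered Division Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ordered field is real closed exactly when its polynomials have the
intermediate value property. We show that this property does not force an
ordered division ring to be commutative. There is a noncommutative ordered
division ring $D$ in which every rational expression in one variable takes
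all intermediate values on each interval where it is defined, and for which
$D[\sqrt{-1}]$ is algebraically closed in the sense of Makar-Limanov. In
fact, every ordered division ring obtained from an ordered differential
field by a star product has such an extension.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $D$ be an ordered division ring: a division ring with a total ordering,
invariant under addition, whose set $D^>$ of positive elements is closed
under multiplication. A {\bf rational expression} over $D$ is formed from
an indeterminate $Y$ and elements of $D$ by addition, multiplication and
inversion. It is {\em defined at\/} $y\in D$ if substituting $y$ for $Y$
never calls for the inverse of $0$. We say that $D$ {\bf has IVP} if for
all $a<b$ in $D$, every rational expression $\Phi$ that is defined on
$[a,b]$ and satisfies $\Phi(a)\Phi(b)<0$ has a zero in $(a,b)$.

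The indeterminate does not commute with the coefficients. Accordingly, a
{\bf general polynomial} over a division ring $R$ with center $Z$ is an
element of the free product of $R$ and $Z[Y]$ over $Z$. It is a sum of
terms $a_0Ya_1Y\cdots Ya_d$, and the free product is graded by $d$.
Following Makar-Limanov~\cite{ML}, we call $R$ {\bf algebraically closed}
if each general polynomial of positive degree has a zero in $R$. For
commutative $D$, the theory of Artin and Schreier shows the following to be
equivalent:
\begin{enumerate}
\item[(A)] $D$ has IVP;
\item[(B)] positive elements are squares, and general polynomials of odd
degree have zeros;
\item[(C)] $D[i]$ is algebraically closed, where $i$ is central and $i^2=-1$.
\end{enumerate}
Can these conditions hold for a noncommutative $D$? Makar-Limanov~\cite{ML}
settled the corresponding question without an ordering, by constructing a
noncommutative algebraically closed division ring; see also
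Kolesnikov~\cite{Kol}. In the ordered case we know of no earlier example or
impossibility proof.

Several related hypotheses do force $D$ to be commutative: being
archimedean (Hilbert~\cite{Hil}), having finite dimension over the center
(Albert~\cite{Alb}), and having the intermediate value property for all
{\em definable\/} continuous functions (Miller~\cite[Proposition~2.2]{Mil},
applied to the group $D^>$). Moreover, the classical noncommutative examples
are excluded by a simple observation.

\begin{lemma}\label{inner}
If $D$ has {\rm IVP} and $a\in D$ is not central, then the map
$\delta\colon D\to D$ given by $\delta(y)=ay-ya$ is surjective.
\end{lemma}
\begin{proof}
Take $b$ with $\delta(b)\ne0$. The identity
$y\delta(b)=\delta(yb)-\delta(y)b$ shows that $\delta$ is unbounded, and so
unbounded in both directions. Apply IVP to $\delta(Y)-c$, for $c\in D$.
\end{proof}

\noindent
Thus the series division ring $k\ser{G}$ of a nonabelian ordered group $G$
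over an ordered field $k$ (see~\cite{Neu}) never has IVP, because $gy-yg$
has constant term $0$ for $g\in G$.

\medskip\noindent
Our examples come from deformations. Let $K_0$ be an ordered field with
commuting derivations $\partial_1,\dots,\partial_m$. A {\bf star product}
over $K_0$ is a sequence of bilinear differential polynomials $B_n(U,V)$
over $K_0$ such that $B_0=UV$, $B_n(1,V)=B_n(U,1)=0$ for $n\ge1$, and
\begin{equation}\label{assoc}
\sum_{p+q=n}B_p\big(B_q(U,V),W\big)\ =\ \sum_{p+q=n}B_p\big(U,B_q(V,W)\big)
\end{equation}
as differential polynomials, for all $n$. Let the derivations act on the
coefficients of Laurent series. Then
$$a\star b\ :=\ \sum_{n}\hbar^nB_n(a,b)$$
makes $K_0\ser{\hbar}$ into a division ring $K_0\ser{\hbar}_\star$, ordered
by the sign of the lowest coefficient.

For the basic example, let $k$ be any ordered field and extend its ordering
to $K_0=k(x_1,x_2)$. Put $\partial_j=\partial/\partial x_j$ and
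\begin{equation}\label{moyal}
B_n(U,V)\ =\ \frac1{n!}\,\partial_1^nU\cdot\partial_2^nV.
\end{equation}
By the Leibniz rule both sides of \eqref{assoc} equal
$$\sum_{p+q+r=n}\frac{1}{p!\,q!\,r!}\,
\partial_1^{p+q}U\cdot\partial_1^r\partial_2^pV\cdot\partial_2^{q+r}W.$$
Here $x_1\star x_2-x_2\star x_1=\hbar$. Kontsevich's formula~\cite{Kon}
gives a star product for every Poisson bracket on $\R(x_1,\dots,x_m)$. Our
main result, Theorem~\ref{main}, answers the question above:

\medskip\noindent
{\em Every ordered division ring $K_0\ser{\hbar}_\star$ extends to an
ordered division ring satisfying {\rm (A), (B)} and {\rm (C)}. In
particular, every ordered field lies in the center of a noncommutative
ordered division ring with these three properties.}

\medskip\noindent
The theorem also gives an intermediate value property for the sign of the
Dieudonn\'e determinant, and it yields an ordered version of
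Makar-Limanov's Freiheitssatz (Corollary~\ref{frei}). Some hypothesis on
the ring to be extended is necessary. Bludov~\cite{Blu} found an ordered
group $G$ that embeds in no divisible orderable group. Since IVP makes
$D^>$ divisible, $\Q\ser{G}$ has no extension with IVP.

The proof passes through commutative differential algebra. An ordered
differential field {\bf has DIVP} if every differential polynomial $P$ in
one indeterminate with $P(a)P(b)<0$ has a zero between $a$ and $b$. For
one derivation, van der Hoeven~\cite{vdH} proved this for grid-based
transseries. Aschenbrenner, van den Dries and van der Hoeven~\cite{DIVP},
whose name for the property we use, characterized it among Liouville closed
$H$-fields. As in those works, we read signs off dominant parts, and as
in~\cite{DIVP} we transfer DIVP by elementary equivalence. We prove DIVP for
a Hahn field with several derivations (Section~\ref{hahn}), and then pass
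to a field where it holds for uniform limits of differential rational
functions (Section~\ref{limits}). Rational expressions in a star product
turn out to be such limits (Section~\ref{ivp}). The idea of solving
noncommutative equations as partial differential equations, by means of a
product like \eqref{moyal}, is Makar-Limanov's~\cite{ML}.

\subsection*{Connection to ordered groups}
If $D$ is noncommutative and has IVP, then the ordered group $D^>$ is not
solvable, by Hua's theorem~\cite{Hua}, and every map
$$y\ \mapsto\ g_0y^{e_1}g_1\cdots y^{e_r}g_r
\qquad(g_j\in D^>,\ e_j\in\mathbb Z)$$
on $D^>$ takes all intermediate values. Bagayoko~\cite{Bag} solves
equations with $e_1+\cdots+e_r\ne0$ over a class of valued groups; here the
exponent sum may also be $0$. An intermediate value property for
expressions involving composition of hyperseries is conjectured
in~\cite[Conjecture~4.3]{ICM}. We prove nothing about that conjecture.

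\section{Preliminaries}

\subsection*{Notation and terminology}
Fix $m\ge1$. A {\em differential field\/} is a commutative field $K$ of
characteristic $0$ with commuting derivations
$\partial_1,\dots,\partial_m$. Its {\em constants\/} are the elements killed
by all $\partial_j$. In an {\em ordered\/} differential field no relation
between the ordering and the derivations is assumed. If $K$ is real closed,
then the derivations extend uniquely to $K[i]$, and we set
$|a+bi|=\sqrt{a^2+b^2}$ for $a,b\in K$.

The ring of differential polynomials is $K\{Y\}=K[Y_\theta:\theta\in\N^m]$,
where $Y_\theta=\partial^\theta Y$ and $Y_0=Y$. Degrees and homogeneous
parts refer to the total degree in the $Y_\theta$. For $P\ne0$, the
{\em multiplicity\/} $\mul_yP$ is the degree of the lowest nonzero
homogeneous part of $P(y+Y)$. It equals the multiplicity of the ordinary
polynomial $P$ at the point $(\partial^\theta y)_\theta$.

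Suppose $K$ is ordered and $I\subseteq K$ is an open interval. We say that
$P$ {\em changes sign over $I$\/} if, as an ordinary polynomial, it takes
both a positive and a negative value at points $p=(p_\theta)$ with
coordinates in $K$ and $p_0\in I$.

\subsection*{General zeros}
Rank the $Y_\theta$ by $\theta_1+\cdots+\theta_m$ and then
lexicographically. Let $Q\in K\{Y\}$ be irreducible. Its {\em leader\/} is
the highest variable $Y_\lambda$ occurring in it. By
\cite[Chapter~IV, \S6, Theorem~3]{Kolchin}, $Q$ has a zero $y$ in a
differential field extension of $K$ with the following property:
\begin{equation}\label{general}
\parbox{0.82\textwidth}{if $P\in K\{Y\}$ involves no proper derivative of
$Y_\lambda$ and $P(y)=0$, then $Q$ divides $P$.}
\end{equation}
We call $y$ a {\em general zero\/} of $Q$, and write $K\langle y\rangle$
for the differential field it generates. By \eqref{general},
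$\partial Q/\partial Y_\lambda$ does not vanish at $y$, so $\mul_yQ=1$.
The next lemma is a version of the sign change criterion of real algebra
\cite[Theorem~4.5.1]{BCR}.

\begin{lemma}\label{order}
Suppose $K$ is real closed and $Q$ changes sign over $(a,b)$, where
$a,b\in K$. Then $K\langle y\rangle$ has an ordering with $a<y<b$.
\end{lemma}
\begin{proof}
Regard $Q$ as a polynomial in the $N$ variables of rank at most that of
$Y_\lambda$, and let $F$ be the field generated over $K$ by the
corresponding derivatives of $y$. Take $p,q\in K^N$ with
$p_0,q_0\in(a,b)$ and $Q(p)<0<Q(q)$, and a basis
$e_1,\dots,e_{N-1},q-p$ of $K^N$. In a real closed extension of $K$ take
$t_1,\dots,t_{N-1}$ that are algebraically independent and infinitesimal
over $K$, and put $\tau=\sum t_je_j$. Then $Q(p+\tau)<0<Q(q+\tau)$, so $Q$
has a zero $z$ on the segment from $p+\tau$ to $q+\tau$, and $a<z_0<b$.
As $t_j\in K(z)$ for all $j$, the ideal of $z$ over $K$ is generated by
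$Q$. Hence $F\cong K(z)$ by \eqref{general}, which orders $F$ with $a<y<b$.

Differentiating $Q(y)=0$ expresses each proper derivative of
$\partial^\lambda y$ rationally in derivatives of $y$ of lower rank. In
view of \eqref{general}, $K\langle y\rangle$ is therefore purely
transcendental over $F$, and the ordering extends.
\end{proof}

\subsection*{Existentially closed ordered differential fields}
The class of ordered differential fields is closed under unions of chains,
so each member has an existentially closed extension. (For $m=1$ these are
the closed ordered differential fields of Singer~\cite{Singer}.) {\em From
now on $K$ is an existentially closed ordered differential field.} Since
the derivations extend to the real closure, $K$ is real closed.

\begin{lemma}\label{odd}
If $P\in K\{Y\}$ changes sign over an open interval $I$, then $\mul_cP$ is
odd for some $c\in I$.
\end{lemma}
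\begin{proof}
Shrinking $I$, we arrange $I=(a,b)$ with $a,b\in K$. Up to a factor from
$K^\times$ we have $P=\prod_jQ_j^{e_j}$ with pairwise nonassociated
irreducible $Q_j$. Call $j$ {\em active\/} if $Q_j^{e_j}$ changes sign over
$I$; then $e_j$ is odd and $Q_j$ changes sign over $I$. Some index is
active. Choose an active $l$ for which the leader of $Q_l$ is highest, and
a general zero $y$ of $Q_l$. Order $K\langle y\rangle$ as in
Lemma~\ref{order}.

We have $\mul_yQ_l^{e_l}=e_l$. If $j\ne l$ is active, then $Q_j(y)\ne0$ by
\eqref{general}. If $j$ is not active, then by Tarski's transfer principle
$Q_j^{e_j}$ does not change sign over $(a,b)$ in the real closure of
$K\langle y\rangle$ either. So $\mul_yQ_j^{e_j}$ is even, because a
polynomial takes both signs in every neighborhood of a point of odd
multiplicity. Thus $e:=\mul_yP$ is odd. The condition ``$a<y<b$ and
$\mul_yP=e$'' is quantifier-free over $K$, so some element of $K$ satisfies
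it.
\end{proof}

\noindent
The next fact is known in greater generality~\cite{LST}; we include a
proof.

\begin{lemma}\label{complex}
Each $P\in K[i]\{Y\}$ of positive degree has a zero in $K[i]$.
\end{lemma}
\begin{proof}
Let $y$ be a general zero of an irreducible factor of $P$, and let $(t_l)$
be a transcendence basis of $F=K[i]\langle y\rangle$ over $K[i]$. Let $M$
be a real closure of a rational function field over $K$ in variables
$u_l,w_l$. Embed the field $F$ over $K[i]$ into $M[i]$ such that
$t_l=u_l+iw_l$. The $t_l$ and their conjugates $\overline{t_l}$ form a
transcendence basis of $M[i]$ over $K[i]$. So each $\partial_j$ extends
uniquely from $F$ to a derivation of $M[i]$ with
$\partial_j\overline{t_l}=\overline{\partial_jt_l}$ for all $l$.

These derivations commute with conjugation and with each other, as one
checks on $K[i]$ and on the transcendence basis. Hence $M$ is an ordered
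differential field extension of $K$. Now $P(y)=0$ amounts to two
differential equations over $K$ for the real and imaginary parts of $y$.
They are solvable in $M$, and thus in $K$.
\end{proof}

\section{DIVP for a Hahn field}\label{hahn}

\noindent
Let $L=K\ser{\eps^\Q}$ be the field of series $\sum_\gamma a_\gamma\eps^\gamma$
over $K$ with well-ordered support in $\Q$, ordered by the sign of the
lowest coefficient. It is real closed, and $L[i]=K[i]\ser{\eps^\Q}$. The
derivations act on the coefficients, so each $\eps^\gamma$ is a constant.
Let $v$ be the usual valuation. As $v(\partial_ja)\ge v(a)$, we have
\begin{equation}\label{bound}
|\partial_ja|\ \le\ \eps^{-1}|a|\qquad\text{for all }a\in L[i].
\end{equation}

Let $F$ be $K$ or $K[i]$, let $\mathcal O$ be the valuation ring of
$F\ser{\eps^\Q}$, and let $P\ne0$ be a differential polynomial over
$F\ser{\eps^\Q}$. Let $v(P)$ be the least valuation of a coefficient of
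$P$. The {\em dominant part\/} of $P$ is the image of $\eps^{-v(P)}P$ in
$F\{Y\}$; compare~\cite[Chapter~6]{ADH}. For $a\in F\ser{\eps^\Q}$ and
$\gamma\in\Q$ we put
$$P_{a,\gamma}\ :=\ \text{the dominant part of }P(a+\eps^\gamma Y),\qquad
B(a,\gamma)\ :=\ a+\eps^\gamma\mathcal O.$$
The sets $B(a,\gamma)$ are called {\em balls}. Every nonempty chain of
balls has nonempty intersection, since Hahn fields are spherically
complete. If $u\in\mathcal O$ has residue $c\in F$, then $Y\mapsto u+Y$
gives an automorphism of $\mathcal O\{Y\}$, and so
\begin{equation}\label{shift}
P_{a+\eps^\gamma u,\,\gamma}(Y)\ =\ P_{a,\gamma}(c+Y).
\end{equation}
Hence $d(B):=\deg P_{a,\gamma}$ depends only on $P$ and the ball
$B=B(a,\gamma)$.

Next fix $a$, and let $H_j$ be the homogeneous part of degree $j$ of
$P(a+Y)$. Then $P(a+\eps^\gamma Y)=\sum_j\eps^{j\gamma}H_j$. So
$P_{a,\gamma}$ is the sum of the dominant parts of those $H_j\ne0$ for
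which $v(H_j)+j\gamma$ is least. This gives the usual properties of a
Newton polygon:
\begin{enumerate}
\item[(N1)] finitely many rational numbers cut $\Q$ into open intervals on
each of which $P_{a,\gamma}$ is independent of $\gamma$;
\item[(N2)] $P_{a,\beta}$ is the lowest nonzero homogeneous part of
$P_{a,\gamma}$ for $\beta$ slightly larger than $\gamma$, and the highest
one for $\beta$ slightly smaller than $\gamma$;
\item[(N3)] if $P(a)\ne0$, then $P_{a,\gamma}$ is the lowest coefficient of
the series $P(a)$ for all large $\gamma$.
\end{enumerate}

\begin{lemma}\label{ball}
Let $B$ be a ball. If $F=K$ and $d(B)$ is odd, or if $F=K[i]$ and
$d(B)>0$, then $P$ has a zero in $B$.
\end{lemma}
\begin{proof}
Call a natural number {\em admissible\/} if it is odd (when $F=K$) or
positive (when $F=K[i]$). A polynomial of odd degree over $K$ takes both
signs. So by Lemmas~\ref{odd} and~\ref{complex}, each element of $F\{Y\}$
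of admissible degree has admissible multiplicity at some $c\in F$.

Suppose $P$ has no zero in $B$. Let $d$ be the least admissible number of
the form $d(B')$ with $B'\subseteq B$ a ball. Take a maximal chain
$\mathcal B$ of balls $B'\subseteq B$ with $d(B')=d$, and a point $a$ in
its intersection. Since $P(a)\ne0$ and $d>0$, (N1)--(N3) give a largest
$\gamma$ with $\deg P_{a,\gamma}=d$. Every member of $\mathcal B$ has the
form $B(a,\beta)$, and so contains $B(a,\gamma)$.

Take $c\in F$ such that $e:=\mul_cP_{a,\gamma}$ is admissible; note that
$e\le d$. By \eqref{shift} and (N2), the ball
$B''=B(a+c\eps^\gamma,\beta)$ has $d(B'')=e$ for $\beta$ slightly larger
than $\gamma$. Then $e=d$ by the choice of $d$. But $B''$ is properly
contained in every member of $\mathcal B$, which contradicts the maximality
of $\mathcal B$.
\end{proof}

\begin{prop}\label{divp}
The ordered differential field $L$ has {\rm DIVP}.
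\end{prop}
\begin{proof}
Let $P\in L\{Y\}$ have no zero in $[a,b]$, where $a<b$. We show that $P(a)$
and $P(b)$ have the same sign. Passing to $P\big(a+(b-a)Y\big)$, we arrange
$a=0$ and $b=1$. Consider in $K$ the intervals $I_0=(0,1)$ and
$I_\gamma=(0,+\infty)$ for $\gamma>0$.

For $\gamma\ge0$, the polynomial $P_{0,\gamma}$ does not change sign over
$I_\gamma$. Otherwise Lemma~\ref{odd} gives $c\in I_\gamma$ with
$\mul_cP_{0,\gamma}$ odd. For $\beta$ slightly larger than $\gamma$, the
ball $B=B(c\eps^\gamma,\beta)$ then lies between $0$ and $1$, and $d(B)$ is
odd by \eqref{shift} and (N2). This contradicts Lemma~\ref{ball}.

So the nonzero values of $P_{0,\gamma}$ at points $p$ with
$p_0\in I_\gamma$ have a common sign $s(\gamma)$. Let $p_0>0$. Evaluating
$P_{0,\gamma}$ at $tp$ for small $t>0$ in $K$ shows that the value at $p$
of its lowest nonzero homogeneous part is $0$ or has sign $s(\gamma)$. If
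$\gamma>0$, then large $t$ give the same for its highest homogeneous part.
By (N1) and (N2), $s(\gamma)$ is therefore independent of $\gamma\ge0$, and
(N3) yields $s(0)=\sign P(0)$.

Now apply this to $P(1-Y)$. Its dominant part $P_{0,0}(1-Y)$ also has sign
$s(0)$ over $I_0$. Hence $s(0)=\sign P(1)$ as well.
\end{proof}

\begin{cor}\label{disc}
If $P\in L[i]\{Y\}$, $u\in L[i]$ and $|P(u)|>2|P(0)|$, then $P$ has a zero
$y\in L[i]$ with $|y|\le\eps^{-1}|u|$.
\end{cor}
\begin{proof}
We have $u\ne0$. Put $B=B\big(0,v(u)\big)$. If $d(B)=0$, then $P(u)$ and
$P(0)$ have the same lowest term, contrary to the hypothesis. So
Lemma~\ref{ball} gives a zero $y$ with $v(y)\ge v(u)$.
\end{proof}

\section{Uniform limits}\label{limits}

\noindent
We now apply to $L$ the construction behind Robinson's asymptotic
fields~\cite{Rob}. Let $L^*$ be an $\aleph_1$-saturated elementary
extension of the ordered differential field $L$. Then \eqref{bound},
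Proposition~\ref{divp} and Corollary~\ref{disc} hold for $L^*$, since they
are expressed by first-order sentences once the order and degree of $P$ are
bounded. Put
\begin{align*}
A\ &:=\ \{a\in L^*:\ |a|\le\eps^{-n}\text{ for some }n\in\N\},\\
\mathfrak m\ &:=\ \{a\in L^*:\ |a|\le\eps^{n}\text{ for all }n\in\N\}.
\end{align*}
Thus $A$ is a convex subring of $L^*$ with maximal ideal $\mathfrak m$, and
both are closed under the derivations, by \eqref{bound}. Hence
$E:=A/\mathfrak m$ is a real closed ordered differential field. The residue
map $A\to E$ commutes with the derivations and preserves $\le$. It embeds
$L$ into $E$, and we identify $L$ with its image. The inequality
\eqref{bound} holds in $E[i]$.

In $E$ the powers $\eps^n$ tend to $0$. Convergence always refers to the
order topology of $E$. A {\em region\/} is either an interval
$[a,b]\subseteq E$ or a disc $\{y\in E[i]:|y|\le r\}$ with $r\in E^{>}$. In
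the next lemma a disc is viewed as a subset of $E^2$, and the $G_n$ have
one or two indeterminates accordingly.

\begin{lemma}\label{compact}
Let $S$ be a region and let $G_0,G_1,\dots$ be differential polynomials
over $E$. If any finitely many of the inequalities $G_n(y)\ge0$ have a
common solution in $S$, then all of them do.
\end{lemma}
\begin{proof}
The region $S$ is itself defined by such an inequality, which we add to the
list. Take $N$ such that all coordinates of points of $S$ have absolute
value less than $\eps^{-N}$. Lift each $G_n$ to a differential polynomial
$G_n^*$ over $A$. Consider the conditions $G_n^*(y)\ge-\eps^l$, for
$n,l\in\N$, together with the bound $\eps^{-N}$ on the absolute values of
the coordinates of $y$. Lifting points of $S$ shows that they are finitely
satisfiable in $L^*$. By saturation they have a common solution. Its
coordinates lie in $A$, and its residue is as required.
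\end{proof}

\noindent
In particular, Cauchy sequences $(a_n)$ in $E$ converge: pass to a
subsequence with $|a_l-a_n|\le\eps^n$ for $l\ge n$, and use
$G_n=\eps^{2n}-(Y-a_n)^2$. A finite sum of elements of absolute value at
most $\eps^{n+1}$ has absolute value at most $\eps^n$. So every series in
$E[i]$ whose terms tend to $0$ converges, and it may be rearranged freely.

Let $S$ be a region. Coefficients and values are understood to lie in $E$
if $S$ is an interval, and in $E[i]$ if $S$ is a disc. A function on $S$ is
{\em regular\/} if it is the uniform limit of a sequence of functions
$y\mapsto P_n(y)/Q_n(y)$, where $P_n,Q_n$ are differential polynomials in
$Y$ and each $|Q_n|$ has a positive lower bound on $S$. It is {\em strictly
regular\/} if one can take $Q_n=1$ for all $n$.

\begin{lemma}\label{regular}
Regular functions on $S$ are bounded, and have the following properties.
\begin{enumerate}
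\item[(i)] They form a ring that is closed under uniform limits of
sequences and under $f\mapsto\partial_j\circ f$. So do the strictly regular
functions.
\item[(ii)] If $f$ is regular and $|f|$ has no positive lower bound on
$S$, then $f$ has a zero in $S$.
\item[(iii)] If $f$ is regular and has no zero in $S$, then $1/f$ is
regular.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{bound}, differential polynomials are bounded on $S$, hence so are
regular functions. Also by \eqref{bound}, each $\partial_j$ preserves
uniform convergence. Now (i) follows from the quotient rule and a diagonal
argument.

Let $f$ be regular, and choose $P_n,Q_n$ as in the definition with
$|f-P_n/Q_n|\le\eps^n$ on $S$. Any $y\in S$ with $|f(y)|\le\eps^N$
satisfies
$$|P_n(y)|^2\ \le\ 4\eps^{2n}|Q_n(y)|^2$$
for $n\le N$. Under the hypothesis of (ii), Lemma~\ref{compact} thus gives
$y\in S$ satisfying this for all $n$. Then $|f(y)|\le3\eps^n$ for all $n$,
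so $f(y)=0$.

In (iii), $|f|$ has a positive lower bound by (ii). For large $n$, half of
that bound is a lower bound for $|P_n/Q_n|$. So each such $|P_n|$ has a
positive lower bound, and $Q_n/P_n\to1/f$ uniformly.
\end{proof}

\begin{prop}\label{limit}
\mbox{}
\begin{enumerate}
\item[(i)] If $f$ is regular on $[a,b]$ and $f(a)f(b)<0$, then $f$ has a
zero in $(a,b)$.
\item[(ii)] If $u\in E[i]^\times$, $f$ is strictly regular on the disc
$|y|\le\eps^{-1}|u|$, and $|f(u)|>2|f(0)|$, then $f$ has a zero in that
disc.
\end{enumerate}
\end{prop}
\begin{proof}
First let $f$ be a differential polynomial. Lift its coefficients, and
$a,b$ or $u$, to $A$ or $A[i]$. The strict inequalities in the hypotheses
hold for the lifts. Proposition~\ref{divp} or Corollary~\ref{disc}, for
$L^*$, gives a zero of the lifted polynomial. This zero lies in $A$ or
$A[i]$, and its residue is a zero of $f$ in the given region.

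In general let $P_n/Q_n\to f$ as in the definition, with $Q_n=1$ in case
(ii). For large $n$ the differential polynomial $P_nQ_n$ satisfies the
hypothesis on $f$, so it has a zero $y_n$ in the region. Then $P_n(y_n)=0$,
so $f(y_n)\to0$, and Lemma~\ref{regular}(ii) applies.
\end{proof}

\section{IVP}\label{ivp}

\noindent
In this section $K_0$ is an ordered differential field with a star product
$(B_n)$. We choose $K$ to extend $K_0$, and put $\hbar:=\eps^2$. Thus
$K_0\ser{\hbar}\subseteq L\subseteq E$. For $a,b\in L[i]$ we have
$v\big(B_n(a,b)\big)\ge v(ab)$, so
\begin{equation}\label{Bn}
|B_n(a,b)|\ \le\ \eps^{-1}|ab|.
\end{equation}
For each $n$ this passes to $L^*[i]$, and then to $E[i]$. Hence the series
$a\star b:=\sum_n\hbar^nB_n(a,b)$ converges for all $a,b\in E[i]$, and
\begin{equation}\label{near}
|a\star b-ab|\ \le\ 2\eps|ab|.
\end{equation}
In the formulas below, juxtaposition and $1/a$ refer to the commutative
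product. Rational expressions and general polynomials are evaluated with
$\star$.

\begin{lemma}\label{ring}
$D:=(E,+,\star,<)$ is an ordered division ring extending
$K_0\ser{\hbar}_\star$, and $D[i]=(E[i],+,\star)$ is a division ring. If
$c\in E[i]$ is a constant, then $c\star a=a\star c=ca$ for all $a\in E[i]$.
\end{lemma}
\begin{proof}
Each $B_n$ is bilinear over the constants, and continuous by \eqref{Bn}.
With \eqref{assoc} and $B_n(1,V)=B_n(U,1)=0$ for $n\ge1$, this gives the
ring axioms and the last assertion. For $a\ne0$ define an additive map
$T_a$ by
$$T_a(b)\ :=\ b-\frac{a\star b}{a}.$$
Then $|T_a(b)|\le2\eps|b|$ by \eqref{near}. So
\begin{equation}\label{inverse}
b\ :=\ \sum_{n\ge0}T_a^n(1/a)
\end{equation}
converges and satisfies $b-T_a(b)=1/a$, that is, $a\star b=1$. If $a\in E$,
then $b\in E$. Thus in both rings every nonzero element has a right
inverse, so they are division rings. By \eqref{near}, $E^>$ is closed under
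$\star$. Finally, a series that converges $\hbar$-adically in
$K_0\ser{\hbar}$ has the same sum in $E$, so $\star$ extends the given
product.
\end{proof}

\begin{lemma}\label{expression}
A rational expression over $D$ that is defined on $[a,b]$ gives a regular
function there. A general polynomial over $D[i]$ gives a strictly regular
function on every disc.
\end{lemma}
\begin{proof}
We use induction on expressions. Let $f,g$ be regular on a region. Each
$B_n(f,g)$ is regular by Lemma~\ref{regular}(i). The series for $f\star g$
converges uniformly by \eqref{Bn}, as $f$ and $g$ are bounded. So
$f\star g$ is regular. The same argument applies to strictly regular
functions.

Suppose $f$ is regular and has no zero. Then $1/f$ is regular, and in
particular bounded, by Lemma~\ref{regular}. By induction on $n$, each
function $y\mapsto T_{f(y)}^n\big(1/f(y)\big)$ is regular, with absolute
value at most $(2\eps)^n|1/f(y)|$. So \eqref{inverse} converges uniformly
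for $a=f(y)$, and the pointwise $\star$-inverse of $f$ is regular.
\end{proof}

\noindent
Together with Proposition~\ref{limit}(i) this gives:

\begin{cor}\label{hasivp}
The ordered division ring $D$ has {\rm IVP}.
\end{cor}

\noindent
For the next lemma we use a theorem of Amitsur~\cite{Ami}: over a division
ring of infinite dimension over its center, no nonzero general polynomial
vanishes identically.

\begin{lemma}\label{closed}
The ordered division ring $D$ satisfies {\rm (B)} and {\rm (C)}.
\end{lemma}
\begin{proof}
For $a>0$, apply IVP to $Y\star Y-a$ on $[0,1+a]$ to get a square root.

Let $R$ be $D$ or $D[i]$. Let $\Phi=\Phi_0+\cdots+\Phi_d$ be a general
polynomial over $R$ with homogeneous parts $\Phi_j$, where $d\ge1$ and
$\Phi_d\ne0$. There is $u\in R$ with $\Phi_d(u)\ne0$. This is clear if $D$
is commutative. Otherwise $D$, and hence $D[i]$, has infinite dimension
over its center by Albert's theorem~\cite{Alb}, and Amitsur's theorem
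applies.

The element $t=\eps^{-n}$ is a constant, so
$\Phi(\pm tu)=\sum_j(\pm t)^j\Phi_j(u)$. Let $n$ be large. If $R=D$ and $d$
is odd, then $\Phi(tu)$ and $\Phi(-tu)$ have opposite signs, and IVP gives
a zero. If $R=D[i]$, then $|\Phi(tu)|>2|\Phi(0)|$, and
Lemma~\ref{expression} and Proposition~\ref{limit}(ii) give a zero.
\end{proof}

\noindent
The sign of the Dieudonn\'e determinant~\cite{Die} is a group morphism
$\sgn\colon\operatorname{GL}_n(D)\to\{\pm1\}$. It is unchanged by adding a
left multiple of a row to another row, or a right multiple of a column to
another column. On a diagonal matrix it is the product of the signs of the
diagonal entries.

\begin{lemma}\label{det}
Let $M(Y)$ be an $n\times n$ matrix of rational expressions over $D$ that
are defined on $[a,b]$. If $M(y)\in\operatorname{GL}_n(D)$ for all
$y\in[a,b]$, then $\sgn M(a)=\sgn M(b)$.
\end{lemma}
\begin{proof}
Let $V$ be the set of elements of $E$ whose absolute value is bounded by an
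integer, and let $\st\colon V\to\R$ be the standard part map. By
\eqref{near}, $V$ is a subring of $D$, the map $\st$ is a ring morphism for
both products, and each $c\in V$ with $\st(c)\ne0$ has its $\star$-inverse
in $V$. Let $N$ be a square matrix over $V$ with $\det\st(N)\ne0$. Gaussian
elimination with unit pivots diagonalizes $N$ by row operations over $V$ as
above. Therefore
\begin{equation}\label{st}
\sgn N\ =\ \sign\det\st(N).
\end{equation}

For columns $p,q\in D^n$ put $\langle p,q\rangle=\sum_hp_h\star q_h$. This
is right linear in $q$, and $\langle p,p\rangle>0$ for $p\ne0$. Let
$y\in[a,b]$, and let $w_1,\dots,w_n$ be the columns of $M(y)$. Define
recursively
$$c_l\ =\ w_l-\sum_{j<l}c_j\star\mu_{jl}$$
such that $\langle c_h,c_l\rangle=0$ for $h<l$. The $\mu_{jl}$ are
determined by the triangular system
$$\sum_{j\le h}\langle c_h,c_j\rangle\star\mu_{jl}\ =\
\langle c_h,w_l\rangle\qquad(h<l).$$
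Its diagonal entries are positive, because $M(y)$ is invertible and so
$c_h\ne0$. The matrix $C(y)$ with columns $c_1,\dots,c_n$ has
$\sgn C(y)=\sgn M(y)$, and its entries are given by rational expressions
defined on $[a,b]$.

Let $\|\cdot\|$ be the euclidean norm on $E^n$. By \eqref{near} and the
Cauchy--Schwarz inequality, the ordinary scalar products satisfy
$|c_h\cdot c_l|\le2\eps\|c_h\|\,\|c_l\|$ for $h<l$. Let $\Lambda$ be the
diagonal matrix with entries $1/\|c_l\|$. Then
$\st\big(C(y)\star\Lambda\big)=\st\big(C(y)\Lambda\big)$ is an orthogonal
matrix. So the ordinary determinant $\det C(y)\in E$ is nonzero, and
\eqref{st} gives
$$\sgn M(y)\ =\ \sgn\big(C(y)\star\Lambda\big)\ =\ \sign\det C(y).$$
By Lemmas~\ref{expression} and~\ref{regular}(i), $y\mapsto\det C(y)$ is
regular on $[a,b]$. As it has no zero, Proposition~\ref{limit}(i) shows
that it has the same sign at $a$ and at $b$.
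\end{proof}

\begin{theorem}\label{main}
Let $K_0$ be an ordered differential field with a star product. Then
$K_0\ser{\hbar}_\star$ has an ordered division ring extension $D$, with the
constants of $K_0$ in its center, such that:
\begin{enumerate}
\item[(i)] $D$ has {\rm IVP};
\item[(ii)] every positive element of $D$ is a square, and every general
polynomial of odd degree over $D$ has a zero in $D$;
\item[(iii)] $D[i]$ is an algebraically closed division ring;
\item[(iv)] if a square matrix of rational expressions is defined and
invertible throughout an interval $[a,b]$, then its Dieudonn\'e determinant
has constant sign there.
\end{enumerate}
In particular, each ordered field $k$ is an ordered subfield of the center
of a noncommutative ordered division ring satisfying {\rm (i)--(iv)}.
\end{theorem}
\begin{proof}
Combine Lemma~\ref{ring}, Corollary~\ref{hasivp}, and Lemmas~\ref{closed}
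and~\ref{det}. For the last statement use the star product \eqref{moyal}
over $k(x_1,x_2)$.
\end{proof}

\noindent
Let $k$ be a field of characteristic $0$, let $X=(X_1,\dots,X_r)$, and let
$f$ be an element of the free algebra $k\langle X,Y\rangle$ that involves
$Y$. The Freiheitssatz of~\cite{ML} says that $k\langle X\rangle$ embeds
into $k\langle X,Y\rangle/(f)$. For odd degree one can keep an ordering as
well; $f=Y^2+1$ shows that this fails for even degree.

\begin{cor}\label{frei}
Let $k$ be an ordered field and let $f\in k\langle X,Y\rangle$ have odd
degree in $Y$. Then some ordered division $k$-algebra, whose ordering
extends that of $k$, contains $k\langle X\rangle$ and an element $y$ with
$f(X,y)=0$.
\end{cor}
\begin{proof}
Take a noncommutative $D$ for $k$ as constructed above. It has infinite
dimension over its center, so by Kaplansky's theorem~\cite{Kap} it
satisfies no nonzero polynomial identity over $k$. Let $f_d$ be the part of
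$f$ of highest degree in $Y$, and let $g_1,\dots,g_s\in k\langle X\rangle$
be nonzero. Then $g_1\cdots g_sf_d\ne0$, so there are $x\in D^r$ and
$u\in D$ with $f_d(x,u)\ne0$ and all $g_j(x)\ne0$. As in the proof of
Lemma~\ref{closed}, $f(x,y)=0$ for some $y\in D$. By compactness, an
elementary extension of $D$ contains $x,y$ such that $f(x,y)=0$ and
$g(x)\ne0$ for all nonzero $g\in k\langle X\rangle$.
\end{proof}

\end{document}
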